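\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\title[Defects and solitons of non-rational conformal nets]{Fusion of defects and bicommutant categories for non-rational conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
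\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\begin{abstract}
We remove the rationality hypothesis from two basic theorems on the higher categorical structure of conformal nets. First, the fusion of two defects over any strongly additive conformal net is a defect, and its vacuum sector is canonically the Connes fusion of the two vacuum sectors. Second, the category of solitons of any conformal net is its own bicommutant, its Drinfeld centre is the category of representations, and its twisted centres are the categories of twisted representations. This extends theorems proved for nets of finite index in \cite{BDH19} and \cite{Hen17a}.
\end{abstract}

\maketitle

\tableofcontents

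\section{Introduction}

A conformal net $\A$ describes a unitary chiral conformal field theory through von Neumann algebras $\A(I)$, one for each interval $I\subset S^1$, acting on a vacuum Hilbert space $H_0$. Its representations form a braided tensor category $\Rep(\A)$, which is expected to be the value on the circle of a three-dimensional topological field theory. There are two related proposals for the value of that theory on a point. Bartels, Douglas and Henriques take the net itself, as an object of a $3$-category whose $1$-morphisms are \emph{defects} \cite{BDH15, BDH19, BDH18, BDH22}. Henriques takes the tensor category of \emph{solitons} of $\A$, as a categorified von Neumann algebra, or \emph{bicommutant category} \cite{Hen17a, Hen17b}.

Both constructions have been carried out only for rational nets, that is, nets of finite index. This leaves out the Heisenberg net, fixed points under compact groups of positive dimension, and the Virasoro nets with $c\geq 1$. The representation theory of such nets is now developing quickly: Mar\'in-Salvador has constructed the crossed balanced category $\Rep^G(\A)$ of twisted representations of an arbitrary net \cite{MS26a} and computed a non-rational example \cite{MS26b}. In this paper we show that the main theorems behind both constructions also hold without rationality.

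\subsection*{Fusion of defects}
Let $D$ be a defect from $\Bcal$ to $\A$ and $E$ a defect from $\A$ to $\Ccal$. The memoir \cite{BDH19} defines their fusion $D\circledast_\A E$. When $\A$ has finite index, it proves that the fusion is a defect and identifies its vacuum sector, through the so-called $1\boxtimes1$-isomorphism. Whether the fusion is a defect in infinite index was left open, and this is the reason given in \cite[Introduction]{BDH22} for not having a $3$-category of all conformal nets. Our first main result is Theorem \ref{thm: Fusion}.

\begin{theorem*}
Let $\A$ be a strongly additive conformal net, of finite or infinite index, and let $D$ and $E$ be defects as above. Then $D\circledast_\A E$ is a defect. It coincides with the fibre product of $D$ and $E$, and there is a canonical unitary isomorphism
\[
H_0(D)\boxtimes_{\A(I)}H_0(E)\cong H_0(D\circledast_\A E).
\]
\end{theorem*}

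Strong additivity is one of the axioms of \cite{BDH19}. It holds for the Heisenberg net \cite{BSM90} and passes to fixed points under compact groups \cite{Xu05}. We also prove that the vacuum sector axiom for defects between such nets follows from the other axioms (Theorem \ref{thm: VacuumAxiom}). In particular every soliton, and hence every twisted representation, gives a defect. This was expected, under unspecified conditions, in \cite[Introduction]{BDH19}.

We stress two limits of the theorem. Conformal nets have positive energy in this paper, as is customary, whereas the coordinate-free nets of \cite{BDH15} satisfy no energy condition. The outer nets $\Bcal$ and $\Ccal$ may be arbitrary coordinate-free nets, and Remark \ref{rk: Antichiral} allows $\A$ to have both chiralities, but we do not treat an arbitrary coordinate-free net in the middle. Also, we do not go through the coherence axioms of \cite{BDH18} in the new generality.

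\subsection*{A commutation theorem}
The theorem above is deduced from a statement about subalgebras of local algebras which holds for all conformal nets, strongly additive or not. Identify $S^1$ with $\R\cup\{\infty\}$, and let $J$ be the modular conjugation of $\A(0,\infty)$. The following is Theorem \ref{thm: Commutation} together with Proposition \ref{prop: Locality}.

\begin{theorem*}
Let $\A$ be a conformal net and $0<a<a'<b'<b<\infty$. For arbitrary von Neumann subalgebras $X\subset\A(0,a')$ and $Y\subset \A(b',\infty)$, put
\[
P=X\vee\A(a,\infty),\qquad Q=\A(0,b)\vee Y,\qquad M=X\vee\A(a,b)\vee Y.
\]
Then $P\cap Q=M$. Moreover, there are a unitary $u$ localized in $|x|<a'$ and independent of $Y$, and a unitary $v$ localized in $|x|>b'$ and independent of $X$, such that $uJ$, $vJ$ and $uvJ$ are modular conjugations of $P$, $Q$ and $M$.
\end{theorem*}

This is an analogue of Tomita's commutation theorem for tensor products, whose modular proof uses a product state. We have no tensor decomposition of $\A(0,\infty)$ into a left and a right half, and the main point of the paper is to find a substitute for the product state. We construct a weight $\psi$ on $\A(0,\infty)$ whose modular group preserves a left part and a right part of the interval, and which nevertheless stays semifinite and cyclic on the smaller algebra $\A(a,b)$. The weight comes from the M\"obius action on a double cover of the circle, that is, from the conformal structure of a representation of $\A\otimes\A$ twisted by the flip \cite{LX04}. Semifiniteness on $\A(a,b)$ follows from positivity of the energy in that representation, by way of Weiner's splitting of its translations into local pieces \cite{Wei06}.

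\subsection*{Bicommutant categories and twisted representations}
Let $R=\A(0,\infty)$, and let $\T^+$ and $\T^-$ be the categories of solitons of $\A$ based at $\infty$ and at $0$. Both map to the category $\Bim(R)$ of $R$-bimodules. For nets of finite index, Henriques proved that they are each other's commutants and that $Z(\T^+)\cong\Rep(\A)$, and he left the case of infinite index open \cite[Thm.~A and Sec.~1.4]{Hen17a}. Theorems \ref{thm: Bicommutant} and \ref{thm: Centre} settle it for all conformal nets.

\begin{theorem*}
Let $\A$ be a conformal net. Then $\T^+$ and $\T^-$ are each other's commutants in $\Bim(R)$, and $Z(\T^+)\cong\Rep(\A)$ as braided $\mathrm W^*$-tensor categories. If a discrete group $G$ acts faithfully on $\A$, then $\Rep^G(\A)$ is equivalent, as a $G$-crossed braided $\mathrm W^*$-tensor category, to the direct sum of the $g$-twisted centres of $\T^+$.
\end{theorem*}

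The proof is short and independent of the commutation theorem. It combines the absorbing soliton of \cite{Hen17a} with the comparison between twisted representations and localized endomorphisms in \cite[Sec.~4]{MS26a}.

\section{Preliminaries}

All Hilbert spaces are separable, all von Neumann algebras have separable predual, and all homomorphisms between them are unital and normal. Inner products are linear in the first variable. One-parameter unitary groups are strongly continuous, and we say that $s\mapsto e^{isH}$ \emph{has sign} $\pm$ if $\pm H\geq0$.

\subsection{Conformal nets}\label{Sec: Nets}

We use the definition in \cite[Sec.~2.1]{MS26a}. Thus a conformal net is an isotonous and local family of von Neumann algebras $\A(I)\subset B(H_0)$, indexed by the non-empty, non-dense open intervals of $S^1$. It is covariant under a projective representation $U$ of $\Diff^+(S^1)$, which restricts to a positive energy representation of the M\"obius group with a unique and cyclic invariant vector $\Omega$. A diffeomorphism which is the identity on $I$ acts trivially on $\A(I)$. We exclude the trivial net.

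We identify $S^1$ with $\R\cup\{\infty\}$, preserving orientations. For $x\neq y$, we write $(x,y)$ for the arc which runs counter-clockwise from $x$ to $y$, and $\A(x,y)$ for its algebra. For example, $(\infty,0)$ is the negative half-line and $(1,-1)$ contains $\infty$. Throughout,
\[
R:=\A(0,\infty).
\]
We use the following standard facts, for which see \cite{BGL93, GF93} and \cite[Sec.~2]{MTW18}.
\begin{enumerate}
\item Haag duality: $\A(x,y)'=\A(y,x)$.
\item Additivity: if $I=\bigcup I_\alpha$, then $\A(I)=\bigvee\A(I_\alpha)$.
\item Each $\A(I)$ is a type III factor, so all its non-zero modules are unitarily equivalent. The vector $\Omega$ is cyclic and separating for it.
\item The Bisognano--Wichmann Theorem: if $\Delta_\Omega$ and $J$ are the modular objects of $(R,\Omega)$, then $\Delta_\Omega^{it}$ is the action of the dilation $x\mapsto e^{-2\pi t}x$, and $J$ implements the reflection $x\mapsto-x$.
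\end{enumerate}
The net is \emph{strongly additive} if $\A(x,y)\vee\A(y,z)=\A(x,z)$ whenever $y\in(x,z)$. By Haag duality and additivity,
\begin{equation}\label{eq: Intersection}
\A(I)\cap\A(K)=\A(I\cap K)
\end{equation}
if $I$ and $K$ meet and $I\cup K$ is not dense. For a strongly additive net, \eqref{eq: Intersection} also holds when $I\cup K$ is the complement of a point.

Let $U_+(s)$ and $U_-(s)$ be the actions of $x\mapsto x+s$ and $x\mapsto x/(1+sx)$. For $s\geq0$, both transformations map $(0,\infty)$ into itself. The group $U_\pm$ has sign $\pm$, fixes $\Omega$, and satisfies
\[
\Delta_\Omega^{it}U_\pm(s)\Delta_\Omega^{-it}=U_\pm(e^{\mp2\pi t}s),\qquad JU_\pm(s)J=U_\pm(-s).
\]

\subsection{Weights and cyclic subalgebras}\label{Sec: Modular}

We regard $H_0$ as the standard form of $R$, with conjugation $J$ and with $\Omega$ in the positive cone. Let $\psi$ be a normal faithful semifinite weight on $R$. We write $\n=\{x\in R\mid\psi(x^*x)<\infty\}$, and $\Lambda:\n\to H_0$ for the GNS map into the standard form.

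\begin{definition}
A von Neumann subalgebra $N\subset R$ is \emph{$\psi$-cyclic} if $\psi|_N$ is semifinite and $\Lambda(\n\cap N)$ is dense in $H_0$.
\end{definition}

A subalgebra of $R$ which contains a $\psi$-cyclic one is $\psi$-cyclic. If $N$ is $\psi$-cyclic, then $H_0$ is the GNS space of $\psi|_N$, and hence a standard form of $N$. We write $S_N=J_N\Delta_N^{1/2}$ for the closure of $\Lambda(x)\mapsto\Lambda(x^*)$ on $\n\cap\n^*\cap N$, and $\sigma^N$ for the modular group. We write $K_N$ for the fixed space of $S_N$, which is the closure of $\{\Lambda(x)\mid x=x^*\in\n\cap N\}$. Note that $J_R=J$, but that $\Delta_R$ refers to $\psi$ and not to $\Omega$.

We need four results from modular theory.
\begin{enumerate}
\item[(M1)] If $N$ is $\psi$-cyclic, $x\in N$ is entire for $\sigma^N$ and $y\in\n\cap N$, then $yx^*\in\n$ and $\Lambda(yx^*)=J_N\sigma^N_{-i/2}(x)J_N\Lambda(y)$ \cite[Sec.~VIII.3]{Tak03}.
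\item[(M2)] Let $\tilde\Delta$ be a non-singular positive self-adjoint operator with $\tilde\Delta^{it}\Delta_\Omega^{-it}\in R$ for all $t$. Then $\tilde\Delta$ is the relative modular operator, with respect to $\Omega$, of a normal faithful semifinite weight $\psi$ on $R$. This weight has $\sigma_t^R=\Ad\tilde\Delta^{it}$. An element $x\in R$ lies in $\n$ if and only if $x^*\Omega\in\dom\tilde\Delta^{1/2}$, and then $\Lambda(x)=J\tilde\Delta^{1/2}x^*\Omega$. See \cite{Con80} and \cite[Secs.~VIII.3, IX.3]{Tak03}.
\item[(M3)] Let $N$ be $\psi$-cyclic and $W$ a one-parameter unitary group with $W(s)K_N\subset K_N$ for $s\geq0$. Then $W$ has sign $\pm$ if and only if
\[
\Delta_N^{it}W(s)\Delta_N^{-it}=W(e^{\mp2\pi t}s)\quad\text{and}\quad J_NW(s)J_N=W(-s)
\]
for all $s,t$. This is Borchers' theorem \cite{Bor92} and its converse, in their form for standard subspaces \cite{Lon08}.
\item[(M4)] If $N_1\subset N_2$ are $\psi$-cyclic and $0\leq\operatorname{Re}z\leq\frac12$, then $\Delta_{N_2}^z\Delta_{N_1}^{-z}$ extends to a contraction $G_{N_1\subset N_2}(z)$. This function of $z$ is weakly continuous, holomorphic in the open strip, and takes the value $J_{N_2}J_{N_1}$ at $z=\frac12$ \cite{AZ05}.
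\end{enumerate}

The next lemma is close to Haagerup's results on modular groups of operator-valued weights \cite{Haa79}, and its proof uses Florig's reflection argument \cite{Flo98}. It matters that $\psi$ need not be semifinite on $N$.

\begin{lemma}\label{lemm: Restriction}
Let $N_1\subset N_2$ be $\psi$-cyclic, and let $N\subset N_1$ be a von Neumann subalgebra which is invariant under $\sigma^{N_2}$. Then, for all $x\in N$ and $t\in\R$,
\[
\sigma^{N_1}_t(x)=\sigma^{N_2}_t(x),\qquad J_{N_1}xJ_{N_1}=J_{N_2}xJ_{N_2}.
\]
In particular, if $N_1$ itself is invariant under $\sigma^{N_2}$, then $N_1=N_2$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma^{N_2}$, $\Delta=\Delta_{N_1}$ and $u=J_{N_1}J_{N_2}$. Let $x\in N$ be entire for $\sigma$, so that $\sigma_z(x)\in N$ for all $z\in\C$. If $y\in\n\cap\n^*\cap N_1$, then (M1) shows that $xy$ lies in the same set and that
\[
S_{N_1}x\Lambda(y)=\Lambda(y^*x^*)=J_{N_2}\sigma_{-i/2}(x)J_{N_2}S_{N_1}\Lambda(y).
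\]
The vectors $\Lambda(y)$ form a core for $S_{N_1}$. Hence
\begin{equation}\label{eq: HalfStep}
\Delta^{1/2}x\xi=u\,\sigma_{-i/2}(x)\,u^*\Delta^{1/2}\xi\qquad\text{for all }\xi\in\dom\Delta^{1/2}.
\end{equation}
Now assume that $x=x^*$, and let $\xi$ have compact spectral support for $\log\Delta$. The function
\[
f(z)=\langle\sigma_{-z}(x)\Delta^{-iz}\xi\,|\,\Delta^{-i\bar z}\xi\rangle
\]
is entire, bounded on horizontal strips, and real on $\R$. Applying \eqref{eq: HalfStep} to $\sigma_{-t+i/2}(x)$ gives
\[
f(t-\tfrac i2)=\langle u\,\sigma_{-t}(x)\,u^*\Delta^{-it}\xi\,|\,\Delta^{-it}\xi\rangle\in\R.
\]
By Schwarz reflection, $f$ has period $i$, so it is bounded and therefore constant. Comparing $f(t)$ and $f(-\frac i2)$ with $f(0)$, we obtain $\sigma_t^{N_1}(\sigma_{-t}(x))=x$ and $uxu^*=x$. The self-adjoint entire elements span a weakly dense subspace of $N$, so both identities follow.

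If $N=N_1$, then $N_1'=J_{N_1}N_1J_{N_1}=J_{N_2}N_1J_{N_2}\subset N_2'$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lemm: ax+b}
Let $V$ be a one-parameter unitary group of sign $\pm$, and suppose that $\tilde\Delta^{it}V(s)\tilde\Delta^{-it}=V(e^{\mp2\pi t}s)$ for all $s,t$. Then, for $s\geq0$ and $\xi\in\dom\tilde\Delta^{1/2}$, we have $V(s)\xi\in\dom\tilde\Delta^{1/2}$ and
\[
\tilde\Delta^{1/2}V(s)\xi=V(-s)\tilde\Delta^{1/2}\xi.
\]
\end{lemma}
\begin{proof}
We have $\tilde\Delta^{it}V(s)\xi=V(e^{\mp2\pi t}s)\tilde\Delta^{it}\xi$. For $-\frac12\leq\operatorname{Im}t\leq0$, the number $e^{\mp2\pi t}s$ lies in the closed half-plane on which $V$ is contractive. Hence the right-hand side has a bounded continuous extension to this strip, holomorphic in the interior. Evaluate it at $t=-\frac i2$.
\end{proof}

\section{The commutation theorem}\label{Sec: Commutation}

In this section $\A$ is any conformal net, and we fix points $0<a<a'<b'<b<\infty$.

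\subsection{The M\"obius action on a double cover}

Choose an orientation-preserving smooth double covering $q:S^1\to S^1$ which is the identity on a neighbourhood of the closure of $(\infty,0)$, and which satisfies $q(a')=\infty$ and $q(b')=0$. Thus $q$ maps the three arcs $(0,a')$, $(a',b')$, $(b',\infty)$ onto $(0,\infty)$, $(\infty,0)$, $(0,\infty)$. The universal cover of the M\"obius group acts on $S^1$ by lifting along $q$.

On the unit circle, $q$ is a diffeomorphism followed by $z\mapsto z^2$. For the covering $z\mapsto z^2$, the lifted action is implemented by a positive energy representation, with generators $\frac12L_0+\frac c{16}$ and $\frac12L_{\pm2}$; see \cite{LX04} or \cite[Sec.~3]{MTW18}. Conjugating by the diffeomorphism, we obtain a positive energy representation on $H_0$ which agrees projectively with $U$ on the lifts along $q$. We write $\tilde\Delta^{it}$ and $\tilde U_\pm(s)$ for the counterparts of $\Delta_\Omega^{it}$ and $U_\pm(s)$ in this representation.

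The flow implemented by $\tilde\Delta^{it}$ fixes $0,a',b',\infty$. That of $\tilde U_+$ fixes $a'$ and $\infty$, and that of $\tilde U_-$ fixes $0$ and $b'$. We cut these two flows at their fixed points.

\begin{lemma}\label{lemm: LocalTranslations}
There are one-parameter unitary groups $V_+$ in $\A(\infty,a')$ and $V_-$ in $\A(b',0)$, of signs $+$ and $-$, such that
\begin{enumerate}
\item $V_+(-s)\tilde U_+(s)\in\A(a',\infty)$ and $V_-(-s)\tilde U_-(s)\in\A(0,b')$ for all $s$;
\item $\tilde\Delta^{it}V_\pm(s)\tilde\Delta^{-it}=V_\pm(e^{\mp2\pi t}s)$ for all $s,t$;
\item for $s\geq0$, $\Ad V_+(s)$ maps $\A(0,b)$ into itself and $\Ad V_-(s)$ maps $\A(a,\infty)$ into itself.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $V_+$; the case of $V_-$ is its mirror image. We use the following results of \cite{CW05} and \cite[Sec.~3]{Wei06}, which are reviewed in \cite[Secs.~2, 3]{MTW18}. The stress-energy tensor $T(f)$ is self-adjoint for every real $f$ with $\|f\|_{3/2}=\sum|\hat f_n|(1+|n|^{3/2})<\infty$, and convergence in this norm implies strong resolvent convergence. The lift along $z\mapsto z^2$ of the translation vector field is non-negative and has two double zeros. Its restrictions $f_1,f_2$ to the two arcs between the zeros have finite norm. Each $T(f_k)$ is bounded below and affiliated with the algebra of its arc, and the closure of $T(f_1)+T(f_2)$ generates the lifted translations, up to a constant.

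Conjugating by the diffeomorphism above, we get a factorization $\tilde U_+(s)=V_+(s)V'(s)$ into one-parameter groups in $\A(\infty,a')$ and $\A(a',\infty)$. The generator of $V_+$ is bounded below, and we adjust both groups by phases so that the bottom of its spectrum is $0$. This gives (1).

The unitary $\tilde\Delta^{it}$ normalizes the factor $\A(\infty,a')$ and its commutant, and it rescales $\tilde U_+$. Hence the two sides of (2) agree up to a character of $s$. Both generators have spectrum starting at $0$, so the character is trivial.

Finally, convolving $f_1$ with non-negative bump functions approximates it in $\|\cdot\|_{3/2}$. Hence $V_+(s)$ is a strong limit of unitaries which implement the time-$s$ flows of smooth non-negative vector fields vanishing at $b$. For $s\geq0$ such flows map $(0,b)$ into itself, which gives (3).
\end{proof}

\subsection{The weight}

The flows implemented by $\tilde\Delta^{it}$ and $\Delta_\Omega^{it}$ agree on $(\infty,0)$, so $\tilde\Delta^{it}\Delta_\Omega^{-it}\in R$ by Haag duality. From now on, $\psi$ is the weight associated with $\tilde\Delta$ by (M2). Its modular group $\sigma^R=\Ad\tilde\Delta^{it}$ preserves $\A(0,b')$ and $\A(a',\infty)$.

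\begin{proposition}\label{prop: Weight}
There are one-parameter unitary groups $W_\pm$ of sign $\pm$ such that
\begin{enumerate}
\item for $s\geq0$ and $x\in\n$, we have $V_\pm(s)xV_\pm(-s)\in\n$ and
\[
\Lambda\big(V_\pm(s)xV_\pm(-s)\big)=W_\pm(s)\Lambda(x);
\]
\item the algebra generated by $W_+$ and $\A(-b',0)$ contains $\A(I)$ for some interval $I\ni0$, and the algebra generated by $W_-$ and $\A(\infty,-a')$ contains $\A(I)$ for some interval $I\ni\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the subscript $\pm$ and take $s\geq0$. The flow of $U$ maps $(\infty,0)$ into itself at negative times, and $q$ is the identity there. Hence $\tilde U(s)U(-s)$ implements a diffeomorphism which is the identity on $(\infty,0)$. Together with Lemma \ref{lemm: LocalTranslations}(1), this gives
\[
w_s:=V(s)U(-s)\in R.
\]
Let $x\in\n$, and put $y=U(s)xV(-s)=\big(U(s)xU(-s)\big)w_s^*\in R$. Then $y^*\Omega=V(s)x^*\Omega$. By (M2) and Lemma \ref{lemm: ax+b}, we have $y\in\n$ and
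\[
\Lambda(y)=J\tilde\Delta^{1/2}V(s)x^*\Omega=JV(-s)\tilde\Delta^{1/2}x^*\Omega=JV(-s)J\Lambda(x).
\]
Since $V(s)xV(-s)=w_sy$, statement (1) holds for the unitaries
\begin{equation}\label{eq: W}
W(s):=V(s)\,U(-s)\,JV(-s)J,\qquad s\geq0.
\end{equation}
By (1), they form a semigroup, which we extend to a group by $W(-s)=W(s)^*$.

Statement (1) gives $W(s)K_R\subset K_R$ for $s\geq0$. Combined with Lemma \ref{lemm: LocalTranslations}(2), it also gives $\Delta_R^{it}W(s)\Delta_R^{-it}=W(e^{\mp2\pi t}s)$. Formula \eqref{eq: W} gives $JW(s)J=W(s)^*$. Hence $W$ has sign $\pm$ by (M3).

For (2), choose $\delta>0$ such that $q$ is the identity on $(-2\delta,2\delta)$, and let $0<s<\delta$. By Lemma \ref{lemm: LocalTranslations}(1), $V_+(\pm s)$ acts on $\A(-\delta,\delta)$ as the translation by $\pm s$. Then \eqref{eq: W} shows that $\Ad W_+(s)$ maps $\A(-\delta,0)$ onto $\A(s-\delta,s)$. The same argument, in the coordinate $1/x$, applies to $W_-$.
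\end{proof}

\begin{corollary}\label{cor: Cyclic}
The algebra $\A(a,b)$ is $\psi$-cyclic.
\end{corollary}
\begin{proof}
By Lemma \ref{lemm: LocalTranslations}(1), $\Ad V_\pm(s)(R)=\Ad\tilde U_\pm(s)(R)$. As $s$ runs from $0$ to $+\infty$, the flow of $\tilde U_+$ moves $0$ towards $a'$, and the flow of $\tilde U_-$ moves $\infty$ back towards $b'$. So there are $s_\pm>0$ with
\[
\Ad V_+(s_+)(R)=\A(a,\infty),\qquad\Ad V_-(s_-)(R)=\A(0,b).
\]
By Lemma \ref{lemm: LocalTranslations}(3) and \eqref{eq: Intersection}, the endomorphism $\alpha=\Ad\big(V_+(s_+)V_-(s_-)\big)$ maps $R$ into $\A(0,b)\cap\A(a,\infty)=\A(a,b)$. By Proposition \ref{prop: Weight}, $\alpha(\n)\subset\n\cap\A(a,b)$. The weak closure of $\alpha(\n)$ contains $1$, so $\psi$ is semifinite on $\A(a,b)$. Finally, $\Lambda(\alpha(\n))=W_+(s_+)W_-(s_-)\Lambda(\n)$ is dense.
\end{proof}

\subsection{Locality of the modular data}

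Let $X\subset\A(0,a')$ and $Y\subset\A(b',\infty)$ be von Neumann subalgebras, and put
\begin{equation}\label{eq: PQM}
P=X\vee\A(a,\infty),\qquad Q=\A(0,b)\vee Y,\qquad M=X\vee\A(a,b)\vee Y.
\end{equation}
These algebras, and also $P\cap Q$, are $\psi$-cyclic by Corollary \ref{cor: Cyclic}. The algebra $P$ differs from $R$ only near $0$, and we now show that the same is true of its modular data.

\begin{proposition}\label{prop: Locality}
The unitaries $u=J_PJ$ and $u_t=\Delta_P^{it}\Delta_R^{-it}$ lie in $\A(-a',a')$. The unitaries $v=J_QJ$ and $v_t=\Delta_Q^{it}\Delta_R^{-it}$ lie in $\A(b',-b')$.
\end{proposition}
\begin{proof}
We prove the second statement; the first is its mirror image. Apply Lemma \ref{lemm: Restriction} to $\A(0,b')\subset Q\subset R$. For $x\in\A(0,b')$, we get $\sigma^Q_t(x)=\sigma_t^R(x)$ and $J_QxJ_Q=JxJ$. It follows that $v$ and $v_t$ commute with $\A(0,b')$ and with $J\A(0,b')J=\A(-b',0)$. If $\A$ is strongly additive, Haag duality finishes the proof.

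In general, we must also cross the point $0$. The group $V_+$ commutes with $Y$, so Lemma \ref{lemm: LocalTranslations}(3) gives $\Ad V_+(s)(Q)\subset Q$ for $s\geq0$. Hence $W_+(s)K_Q\subset K_Q$ for $s\geq0$. By (M3), the modular objects of $Q$ and those of $R$ have the same commutation relations with $W_+$. Thus $v$ and $v_t$ commute with $W_+$. By Proposition \ref{prop: Weight}(2) and additivity, they commute with $\A(-b',b')$, and we conclude by Haag duality.
\end{proof}

\begin{theorem}\label{thm: Commutation}
Let $\A$ be a conformal net and let $P,Q,M$ be as in \eqref{eq: PQM}. Write $P_0=P\cap\A(0,b')$ and $Q_0=Q\cap\A(a',\infty)$. Then
\begin{enumerate}
\item $P\cap Q=M=P_0\vee Q_0$;
\item $J_MxJ_M=J_PxJ_P$ for $x\in P_0$, and $J_MxJ_M=J_QxJ_Q$ for $x\in Q_0$;
\item $G_{M\subset Q}=G_{P\subset R}$, and in particular $J_M=uvJ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma$ be a diffeomorphism which is the identity on $(0,b')$ and maps $\infty$ to $b$. Then $\Ad U(\gamma)$ fixes $P_0$ pointwise and maps $P$ onto $X\vee\A(a,b)$. Hence $X\vee\A(a,b')\subset P_0\subset M$. In the same way, $\A(a',b)\vee Y\subset Q_0\subset M$. By additivity, $M=P_0\vee Q_0$.

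We claim that $P_0$ is invariant under $\sigma^P$. We have $\Delta_P^{it}=u_t\Delta_R^{it}$, where $\Delta_R^{it}$ normalizes $\A(0,b')$ and $u_t\in\A(-a',a')$. Therefore $\sigma_t^P(P_0)\subset P\cap\A(-a',b')$, which equals $P_0$ by \eqref{eq: Intersection}. Likewise $Q_0$ is invariant under $\sigma^Q$.

Apply Lemma \ref{lemm: Restriction} to $P_0\subset P\cap Q\subset P$ and to $Q_0\subset P\cap Q\subset Q$. It shows that $\sigma^{P\cap Q}$ agrees with $\sigma^P$ on $P_0$ and with $\sigma^Q$ on $Q_0$. Hence $\sigma^{P\cap Q}$ preserves $M$. Since $M$ is $\psi$-cyclic, the last claim of Lemma \ref{lemm: Restriction} gives $M=P\cap Q$. This proves (1), and the same two applications of the lemma prove (2).

For (3), consider the unitaries
\[
d_t=u_tv_t\Delta_R^{it}=v_t\Delta_P^{it}=u_t\Delta_Q^{it}.
\]
The algebras $P_0$ and $J_MP_0J_M=J_PP_0J_P=uJP_0Ju^*$ are normalized by $\Delta_P^{it}$. They lie in $\A(-b',b')$, so they commute with $v_t$. On these two algebras we therefore have $\Ad d_t=\Ad\Delta_P^{it}=\Ad\Delta_M^{it}$. The same holds on $Q_0$ and $J_MQ_0J_M$. Thus $d_t^*\Delta_M^{it}$ commutes with $M$ and $M'$, and lies in the centre of $M$.

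The cocycle identities for $u_t$ and $v_t$, and the fact that these two families commute, show that $d_t$ is a one-parameter group. Since $\Delta_M^{it}$ commutes with the centre of $M$, we get $\Delta_M^{it}=h^{it}d_t$ for a non-singular positive operator $h$ affiliated with that centre. Hence
\[
\Delta_Q^{it}\Delta_M^{-it}=u_t^*h^{-it}=\Delta_R^{it}\Delta_P^{-it}h^{-it}.
\]
Let $e$ be a spectral projection of $\log h$ for a bounded set. By (M4) and analytic continuation,
\[
G_{M\subset Q}(z)\,e=G_{P\subset R}(z)\,h^{-z}e
\]
on the whole strip. Both functions $G$ are unitary at $z=\frac12$, which forces $he=e$. So $h=1$ and $G_{M\subset Q}=G_{P\subset R}$. At $z=\frac12$ this reads $J_QJ_M=JJ_P$, that is, $J_M=vuJ$.
\end{proof}

\section{Fusion of defects}\label{Sec: Defects}

In this section $\A$ is strongly additive. It has the split property by \cite{MTW18}, and so it extends to a coordinate-free conformal net \cite[Sec.~4]{BDH15}, which assigns algebras to abstract intervals. The reflection $x\mapsto-x$ then acts by the anti-isomorphism $y\mapsto Jy^*J$. We let $\Bcal$ and $\Ccal$ be arbitrary coordinate-free conformal nets.

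\subsection{Defects as intermediate subalgebras}

We recall the definitions of \cite[Ch.~1]{BDH19}. A \emph{bicoloured interval} is either of one colour, or is divided into a white and a black part at an interior point equipped with a local coordinate. In the second case it is \emph{genuinely bicoloured}. A $\Bcal$-$\A$-\emph{defect} is a functor $D$ from bicoloured intervals to von Neumann algebras, equal to $\Bcal$ on white intervals and to $\A$ on black ones, which satisfies the following axioms.
\begin{enumerate}
\item Isotony: embeddings of genuinely bicoloured intervals induce injective maps.
\item Locality: the algebras of subintervals with disjoint interiors commute.\item Strong additivity: if $I=I_1\cup I_2$, then $D(I_1)$ and $D(I_2)$ generate $D(I)$.
\item Vacuum sector: let $I$ be genuinely bicoloured, and let $K\subset I$ be a one-coloured subinterval containing an endpoint $p$ of $I$. Then the left and right actions of $D(K)$ on $L^2(D(I))$ extend to an action of the algebra of the double $K\cup_p\bar K$.
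\end{enumerate}
The space $H_0(D)=L^2(D(I))$ is the \emph{vacuum sector} of $D$. We call $D$ a \emph{pre-defect} if it satisfies (1)--(3). We assume that its algebras are non-zero, the other case being trivial.

Let $D$ be a $\Bcal$-$\A$-pre-defect, and choose the points of Section \ref{Sec: Commutation} with $a'<1<b'$. Fix a genuinely bicoloured interval. We parametrize its $\A$-coloured part by an arc of $S^1$ starting at $a/2$, and prolong it counter-clockwise as far as $0$. For $y\in(a,0)\cup\{0\}$, we write $D(y)$ for the algebra of the interval which has the given $\Bcal$-coloured part and ends at $y$.

\begin{lemma}\label{lemm: Realization}
There is a faithful representation of $D(0)$ on $H_0$ which extends the vacuum action of $\A(a,0)$. In this representation, $X:=D(a')$ is contained in $\A(0,a')$, and $D(y)=X\vee\A(a,y)$ for $y\in(a',0)$.
\end{lemma}
\begin{proof}
Any faithful $D(0)$-module is isomorphic to $H_0$ as a module over the type III factor $\A(a,0)$. The remaining claims follow from locality, Haag duality and strong additivity.
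\end{proof}

In particular, $D(\infty)$ is the algebra $P$ of \eqref{eq: PQM}. In the mirror image way, an $\A$-$\Ccal$-pre-defect $E$ gives algebras $E(y)$, for the intervals which start at $y$ and have a given $\Ccal$-coloured part. They can be represented on $H_0$ so that $Y:=E(b')\subset\A(b',\infty)$ and $E(y)=\A(y,b)\vee Y$ for $y\in(\infty,b')$. In particular, $E(0)=Q$.

\begin{theorem}\label{thm: VacuumAxiom}
A pre-defect satisfies the vacuum sector axiom at every endpoint coloured by a strongly additive conformal net. Hence every pre-defect between two such nets is a defect.
\end{theorem}
\begin{proof}
By symmetry, we may take the endpoint to be black. Choose the parametrization so that the endpoint is $\infty$, the subinterval $K$ is the closure of $(1,\infty)$, and the reflection of its double is $x\mapsto-x$. Since $P=D(\infty)$ is $\psi$-cyclic, $L^2(P)$ is $H_0$ with right action $x\mapsto J_Px^*J_P$. For $x\in\A(1,\infty)$, this operator equals $Jx^*J$, by Lemma \ref{lemm: Restriction} applied to $\A(a',\infty)\subset P\subset R$. So the left and right actions of $\A(1,\infty)$ extend to the vacuum action of $\A(1,-1)$.
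\end{proof}

A \emph{soliton} based at $\infty$ is a Hilbert space with compatible actions $\pi$ of the algebras $\A(I)$, for all intervals $I\not\ni\infty$. Every twisted representation restricts to a soliton.

\begin{corollary}
A soliton $\pi$ defines an $\A$-$\A$-defect, whose value on an interval from $x$ to $y$ with change of colour at $\infty$ is $\pi(\A(x,\infty))\vee\pi(\A(\infty,y))$.
\end{corollary}
\begin{proof}
A genuinely bicoloured interval embeds in $S^1$ with its local coordinate sent to a fixed coordinate at $\infty$. Two such embeddings differ by a diffeomorphism $\gamma$ which is trivial near $\infty$. Then $\Ad\pi(U(\gamma))$ identifies the corresponding algebras, and on generators it depends only on the two embeddings. We obtain a functor, which inherits isotony, locality and strong additivity from $\A$. Now apply Theorem \ref{thm: VacuumAxiom}.
\end{proof}

\subsection{The fusion and its vacuum sector}

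Let $C^{\mathrm{op}}\subset N_1$ and $C\subset N_2$ be von Neumann algebras, and let $H_k$ be a faithful $N_k$-module. The \emph{fusion} and the \emph{fibre product} of $N_1$ and $N_2$ over $C$ are the algebras
\[
N_1\circledast_CN_2=\big(N_1\cap(C^{\mathrm{op}})'\big)\vee(C'\cap N_2),\qquad N_1\ast_CN_2=(N_1'\vee N_2')'
\]
on $H_1\boxtimes_CH_2$. They do not depend on the modules \cite[Ch.~1]{BDH19}.

Let $D$ be a $\Bcal$-$\A$-defect and $E$ an $\A$-$\Ccal$-defect. To evaluate $D\circledast_\A E$ on a genuinely bicoloured interval, one attaches an $\A$-coloured interval to each of its two parts, applies $D$ and $E$, and takes the fusion over the algebra of a terminal segment of the attached intervals. We parametrize this segment by $(1,-1)$ on the side of $D$ and by $(-1,1)$ on the side of $E$, the two being identified by $x\mapsto1/x$. Writing $C=\A(-1,1)$ and $C^{\mathrm{op}}\cong C'=\A(1,-1)$, the value of $D\circledast_\A E$ is
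\[
D(-1)\circledast_CE(-1).
\]
By the vacuum sector axiom, $C'$ acts on $H_0(D)=L^2(D(\infty))$ and $C$ acts on $H_0(E)=L^2(E(0))$. The Connes fusion $H_0(D)\boxtimes_CH_0(E)$ inherits left and right actions of $D(1)$ and of $E(1)$.

\begin{theorem}\label{thm: Fusion}
Let $\A$ be a strongly additive conformal net, $D$ a $\Bcal$-$\A$-defect and $E$ an $\A$-$\Ccal$-defect. Then
\begin{enumerate}
\item the fusion $D(-1)\circledast_CE(-1)$ is generated by $D(1)$ and $E(1)$, and equals the fibre product $D(-1)\ast_CE(-1)$;
\item there is a canonical unitary
\[
\Theta:H_0(D)\boxtimes_CH_0(E)\to L^2\big(D(-1)\circledast_CE(-1)\big)
\]
which intertwines the left and the right actions of $D(1)$ and of $E(1)$;
\item $D\circledast_\A E$ is a $\Bcal$-$\Ccal$-defect.
\end{enumerate}
\end{theorem}
\begin{proof}
Represent $D$ and $E$ on $H_0$ as in Lemma \ref{lemm: Realization}. By the Bisognano--Wichmann Theorem for the interval $(-1,1)$, we have $H_0=L^2(C)$. The unitor of Connes fusion is thus a unitary
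\begin{equation}\label{eq: Unitor}
H_0\boxtimes_CH_0\cong H_0.
\end{equation}
It takes the action of $C$ on the first factor, and that of $C'$ on the second, to their vacuum actions. We compute all the algebras through \eqref{eq: Unitor}.

(1) Apply Theorem \ref{thm: Commutation}(1) with $Y=\C$ and with the interval $(0,-1)$ in place of $(0,\infty)$, as M\"obius covariance allows. This gives
\begin{equation}\label{eq: Cut}
D(-1)\cap\A(0,y)=D(y)\qquad\text{for }y\in(a',-1).
\end{equation}
Likewise $E(-1)\cap\A(y,\infty)=E(y)$ for $y\in(-1,b')$.

Since $D(-1)\subset\A(0,-1)$, equations \eqref{eq: Intersection} and \eqref{eq: Cut} show that the relative commutant of $C'$ in $D(-1)$ is $D(-1)\cap\A(0,1)=D(1)$. Similarly, that of $C$ in $E(-1)$ is $E(1)$. Hence the fusion is
\[
D(1)\vee E(1)=X\vee\A(a,1)\vee\A(1,b)\vee Y=M.
\]
The fibre product is $\big(D(-1)'\vee E(-1)'\big)'=D(-1)\cap E(-1)$. It is contained in $\A(0,-1)\cap\A(-1,\infty)=R$. By \eqref{eq: Cut} and its mirror image, it therefore equals $D(\infty)\cap E(0)=P\cap Q$. This is $M$, by Theorem \ref{thm: Commutation}(1).

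(2) The weight $\psi$ identifies $L^2(P)$, $L^2(Q)$ and $L^2(M)$ with $H_0$. By the proof of Theorem \ref{thm: VacuumAxiom}, the actions of $C'$ on $L^2(P)$ and of $C$ on $L^2(Q)$ become the vacuum actions. So \eqref{eq: Unitor} defines a unitary
\[
\Theta:L^2(P)\boxtimes_CL^2(Q)\to L^2(M),
\]
which intertwines the left actions. An element $x\in D(1)\subset P_0$ acts from the right by $J_Px^*J_P$ on the source and by $J_Mx^*J_M$ on the target. These operators agree by Theorem \ref{thm: Commutation}(2), and the same holds for $E(1)\subset Q_0$. Proposition \ref{prop: Canonical} characterizes $\Theta$ without reference to $\psi$ or to the representations chosen in Lemma \ref{lemm: Realization}.

(3) The representations chosen for one interval restrict to faithful representations for all its genuinely bicoloured subintervals. By (1), the algebra of such a subinterval is the subalgebra of $M$ generated by the corresponding subalgebras of $D(1)$ and $E(1)$. This gives isotony. Locality and strong additivity follow from the same axioms for $D$ and $E$, since $D(1)$ and $E(1)$ commute.

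Let $K$ be a $\Bcal$-coloured subinterval containing an endpoint. By the proof of (2), the left and right actions of $\Bcal(K)$ on $L^2(M)=H_0$ coincide with its left and right actions on $L^2(P)=H_0$. The latter extend to $\Bcal(K\cup\bar K)$ because $D$ is a defect. The $\Ccal$-coloured endpoint is treated in the same way.
\end{proof}

\begin{remark}\label{rk: Antichiral}
For strongly additive nets, the proof of Proposition \ref{prop: Locality} does not need the groups $W_\pm$. Positivity of the energy then serves only to produce a weight $\psi$ whose modular group preserves $\A(0,b')$ and $\A(a',\infty)$, and for which $\A(a,b)$ is $\psi$-cyclic. The existence of such a weight passes to complex conjugate nets and to tensor products. Hence Theorems \ref{thm: VacuumAxiom} and \ref{thm: Fusion} also hold for $\A=\A_1\otimes\overline{\A_2}$, where $\A_1$ and $\A_2$ are strongly additive conformal nets.
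\end{remark}

\section{The bicommutant category of solitons}\label{Sec: Solitons}

We return to an arbitrary conformal net $\A$. Let $\End(R)$ be the tensor category of endomorphisms of $R$ and their intertwiners, with $\rho\otimes\rho'=\rho\rho'$. Since $R$ is a type III factor, $\End(R)$ is equivalent to $\Bim(R)$ once a zero object is added. We work in $\End(R)$ and ignore zero objects.

\subsection{Solitons as endomorphisms}

\begin{definition}
Let $0<x<\infty$. An endomorphism $\rho$ of $R$ is \emph{localized after $x$} if it is the identity on $\A(0,x)$ and maps $\A(y,\infty)$ into itself for all $0<y\leq x$. The tensor category $\T^+$ consists of the endomorphisms localized after some $x$, and of those intertwiners which lie in $\A(y,\infty)$ for some $y>0$.
\end{definition}

\begin{lemma}\label{lemm: Solitons}
The category $\T^+$ is equivalent to the category of solitons based at $\infty$. For every $x$, each object is unitarily isomorphic to one localized after $x$, and the morphisms between objects localized after $x$ lie in $\A(x,\infty)$.
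\end{lemma}
\begin{proof}
A soliton $\pi$ can be realized on $H_0$ so that $\A(\infty,x)$ acts as in the vacuum. By locality and Haag duality, $\pi(\A(y,\infty))\subset\A(y,\infty)$ for $0\leq y\leq x$. So $\rho=\pi|_R$ is localized after $x$, and it determines $\pi$ by additivity. Again by additivity, the intertwiners between two solitons of this form are exactly the morphisms in $\T^+$. They commute with $\A(\infty,x)$, and so lie in $\A(x,\infty)$.

Conversely, let $\rho$ be localized after $x$. For $y<0$, choose $\gamma$ equal to the identity on $(x/2,\infty)$ with $\gamma(y)=0$, and let $\A(y,\infty)$ act by $\Ad U(\gamma)^*\circ\rho\circ\Ad U(\gamma)$. For $y>x$, choose $\gamma$ compactly supported in $(0,\infty)$ with $\gamma(y)<x$, and let $\A(\infty,y)$ act by $\Ad\big(\rho(U(\gamma))^*U(\gamma)\big)$. Each of these actions agrees with $\rho$ on the positive part of its interval, and with the vacuum action on the part before some $\delta>0$. By additivity, they define a soliton.
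\end{proof}

Under this equivalence, the inclusion $\T^+\to\End(R)$ is the functor from solitons to $\Bim(R)$ of \cite{Hen17a}. For the strongly additive nets considered there it is fully faithful, so composition corresponds to the fusion of solitons. For other nets, we take composition as the definition of the tensor product.

For $\varphi\in\Aut(\A)$, let $\T^-_\varphi$ consist of the endomorphisms $\theta$ of $R$ for which there is an $x$ with
\begin{equation}\label{eq: Before}
\theta=\varphi\text{ on }\A(x,\infty),\qquad\theta(\A(0,y))\subset\A(0,y)\text{ for all }x<y<\infty.
\end{equation}
Its morphisms are the intertwiners which lie in $\A(0,y)$ for some $y<\infty$. The category $\T^-:=\T^-_{\id}$ is the mirror image of $\T^+$, and describes the solitons based at $0$.

\subsection{Half-braidings}

The group $\Aut(\A)$ acts on $\T^+$ by ${}^\varphi\!\rho=\varphi\rho\varphi^{-1}$ and $s\mapsto\varphi(s)$.

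\begin{definition}
A \emph{$\varphi$-twisted half-braiding} on $\theta\in\End(R)$ is a family of unitary intertwiners $e_\rho:\theta\rho\to{}^\varphi\!\rho\,\theta$, for $\rho\in\T^+$, such that
\begin{equation}\label{eq: HalfBraiding}
e_{\rho'}\theta(s)=\varphi(s)e_\rho,\qquad e_{\rho\rho'}={}^\varphi\!\rho(e_{\rho'})\,e_\rho
\end{equation}
for all objects $\rho,\rho'$ and morphisms $s:\rho\to\rho'$ of $\T^+$. The pairs $(\theta,e)$ form a category $(\T^+)'_\varphi$. Its morphisms $(\theta,e)\to(\theta',e')$ are the intertwiners $t:\theta\to\theta'$ with $e'_\rho t={}^\varphi\!\rho(t)e_\rho$ for all $\rho$.
\end{definition}

For $\varphi=\id$, this is the commutant $(\T^+)'$ of \cite{Hen17a}. We say that $(\theta,e)$ is \emph{normalized at $x$} if $e_\rho=1$ for all $\rho$ localized after $x$. By Lemma \ref{lemm: Solitons} and the first equation in \eqref{eq: HalfBraiding}, a given $\theta$ has at most one half-braiding which is normalized at some point.

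\begin{proposition}\label{prop: HalfBraidings}
Every $\theta\in\T^-_\varphi$ has a normalized $\varphi$-twisted half-braiding, and this defines an equivalence $\T^-_\varphi\to(\T^+)'_\varphi$.
\end{proposition}
\begin{proof}
Let $\theta$ satisfy \eqref{eq: Before} and fix $x'>x$. If $\rho$ is localized after $x'$, then $\theta\rho$ and ${}^\varphi\!\rho\,\theta$ both restrict to $\theta$ on $\A(0,x')$ and to $\varphi\rho$ on $\A(x,\infty)$. By additivity, they are equal. For a general $\rho$, choose a unitary morphism $s$ from $\rho$ to an object localized after $x'$, and put
\begin{equation}\label{eq: Canonicale}
e_\rho=\varphi(s)^*\theta(s).
\end{equation}
Morphisms between objects localized after $x'$ lie in $\A(x',\infty)$, where $\theta=\varphi$. Hence $e_\rho$ is independent of $s$, and natural in $\rho$. If $s'$ is the unitary chosen for $\rho'$, we can use $s\rho(s')$ for $\rho\rho'$, and we find
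\[
e_{\rho\rho'}={}^\varphi\!\rho(\varphi(s')^*)\,e_\rho\,\theta\rho(s')={}^\varphi\!\rho(e_{\rho'})\,e_\rho.
\]
So $e$ is a half-braiding, normalized at $x'$.

For $0<x<y<\infty$, choose a diffeomorphism $\gamma$ which is the identity on $(0,x)$ and maps $\infty$ to $y$, and let $\lambda_{x,y}=\Ad U(\gamma)|_R$. This is the absorbing soliton of \cite{Hen17a}. It is localized after $x$, its range is $\A(0,y)$, and its algebra of endomorphisms contains $\A(y,\infty)$.

We show that the functor is well defined on morphisms and fully faithful. Let $t$ be an intertwiner between two objects of $\T_\varphi^-$, and take $x$ so large that both half-braidings are normalized at $x$. By naturality, $t$ is a morphism in $(\T^+)'_\varphi$ if and only if ${}^\varphi\!\rho(t)=t$ for all $\rho$ localized after $x$. This holds if $t\in\A(0,x)$, and hence for every morphism of $\T_\varphi^-$, after enlarging $x$. Conversely, it implies $t={}^\varphi\lambda_{x,y}(t)\in\A(0,y)$.

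For essential surjectivity, let $(\theta,e)$ be arbitrary and fix $x$. Put $\lambda=\lambda_{x/2,x}$ and $w=e_\lambda$. Then $w$ is a unitary isomorphism from $(\theta,e)$ to the pair
\begin{equation}\label{eq: Normalization}
\theta'=\Ad w\circ\theta,\qquad e'_\rho={}^\varphi\!\rho(w)\,e_\rho\,w^*.
\end{equation}
If $\rho$ is localized after $x$, then $\rho\lambda=\lambda$. The second equation in \eqref{eq: HalfBraiding} gives $w={}^\varphi\!\rho(w)e_\rho$, that is, $e'_\rho=1$. So $(\theta',e')$ is normalized at $x$.

It remains to check \eqref{eq: Before} for $\theta'$. Let $y>x$, so that $e'_{\lambda_{x,y}}=1$. Naturality with respect to $\A(y,\infty)$ gives $\theta'=\varphi$ on $\A(y,\infty)$, and hence on $\A(x,\infty)$ by additivity. The identity $\theta'\lambda_{x,y}={}^\varphi\lambda_{x,y}\theta'$ gives $\theta'(\A(0,y))\subset\A(0,y)$.
\end{proof}

\begin{theorem}\label{thm: Bicommutant}
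For every conformal net, there are tensor equivalences $\T^-\cong(\T^+)'$ and $\T^+\cong(\T^-)'$ over $\Bim(R)$, and the canonical functor $\T^+\to(\T^+)''$ is an equivalence. In particular, the solitons of any strongly additive conformal net form a bicommutant category in the sense of \cite{Hen17a}.
\end{theorem}
\begin{proof}
The tensor product of $(\theta,e)$ and $(\theta',e')$ has half-braiding $e_\rho\theta(e'_\rho)$, which is normalized if $e$ and $e'$ are. So Proposition \ref{prop: HalfBraidings} gives the first tensor equivalence, and its mirror image gives the second. The half-braiding of $\theta\in\T^-$ with $\rho\in\T^+$ is inverse to that of $\rho$ with $\theta$, since both are natural in the two variables and both equal $1$ when $\theta$ is localized strictly before $\rho$. Hence the resulting equivalence $\T^+\to(\T^+)''$ is the canonical functor.

For the last claim, $R$ is hyperfinite by the split property \cite{MTW18}, and the functor $\T^+\to\Bim(R)$ is bi-involutive by \cite[Sec.~1.3]{Hen17a}.
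\end{proof}

\subsection{Relation to twisted representations}

The \emph{$\varphi$-twisted centre} $Z_\varphi(\T^+)$ is the subcategory of $(\T^+)'_\varphi$ in which $\theta$, the unitaries $e_\rho$ and all morphisms belong to $\T^+$. For $\varphi=\id$, it is the unitary Drinfeld centre. If a discrete group $G$ acts faithfully on $\A$, we put
\[
Z_G(\T^+)=\bigoplus_{g\in G}Z_g(\T^+).
\]
As for fusion categories \cite{GNN09}, this is a $G$-crossed braided category. The tensor product of $(\theta,e)\in Z_g(\T^+)$ and $(\theta',e')\in Z_h(\T^+)$ is $\theta\theta'$, with half-braiding $\rho\mapsto e_{{}^h\!\rho}\,\theta(e'_\rho)$. The group acts by conjugation, and the crossed braiding is $e_{\theta'}$.

\begin{theorem}\label{thm: Centre}
Let a discrete group $G$ act faithfully on a conformal net $\A$. There is an equivalence of $G$-crossed braided $\mathrm W^*$-tensor categories $\Rep^G(\A)\cong Z_G(\T^+)$. In particular, $\Rep(\A)\cong Z(\T^+)$.
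\end{theorem}
\begin{proof}
Let $\A_\infty$ be the union of the algebras of the bounded intervals of $\R$. An endomorphism of $\A_\infty$ is \emph{$g$-localized} in a bounded interval $I_0$ if it is the identity to the left of $I_0$ and equals $g$ to its right \cite{Mug05}. By \cite[Sec.~4]{MS26a}, with base point $\infty$, these endomorphisms extend to twisted representations, and they form a $G$-crossed braided category equivalent to $\Rep^G(\A)$. By transportability, we may let $I_0$ vary among the intervals $(\epsilon,x)$ with $0<\epsilon<x<\infty$.

Let $\theta$ be $g$-localized in $(\epsilon,x)$. The corresponding soliton restricts on $R$ to an object of $\T^+$, equal to $g$ on $\A(x,\infty)$. For $y>x$, each element of $\theta(\A(0,y))$ lies in $\A_\infty$ and commutes with $\A(\infty,0)$ and $\A(y,\infty)$. By additivity and Haag duality, it lies in $\A(0,y)$. So we obtain an object of both $\T^+$ and $\T_g^-$. Conversely, such an object defines a soliton by Lemma \ref{lemm: Solitons}, whose restriction to $\A_\infty$ is a $g$-localized endomorphism. By \eqref{eq: Intersection}, the morphisms of localized endomorphisms are exactly the intertwiners which belong to both $\T^+$ and $\T_g^-$.

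If $\theta$ belongs to both categories, then the unitaries \eqref{eq: Canonicale} belong to $\T^+$. By Proposition \ref{prop: HalfBraidings}, we get a fully faithful functor from $g$-localized endomorphisms to $Z_g(\T^+)$. It is essentially surjective because, for an object of $Z_g(\T^+)$, the unitary $w$ and the endomorphism $\theta'$ in \eqref{eq: Normalization} belong to $\T^+$.

Normalized half-braidings are stable under tensor products and under conjugation by $G$, so the functor strictly preserves both structures. Finally, the crossed braiding of localized endomorphisms $\theta$ and $\theta'$ is $g(s)^*\theta(s)$, where $s$ transports $\theta'$ to the right of $\theta$ \cite[Sec.~4]{MS26a}. This is $e_{\theta'}$, by \eqref{eq: Canonicale}.
\end{proof}

\appendix
\section{Positivity of the \texorpdfstring{$1\boxtimes1$}{1x1}-isomorphism}

We show that the unitary $\Theta$ of Theorem \ref{thm: Fusion} is canonical, keeping the notation of its proof. A bounded map $w:L^2(N_1)\to L^2(N_2)$ is \emph{positive} if it preserves the standard cones. It is \emph{completely positive} if its matrix amplifications $L^2(M_n(N_1))\to L^2(M_n(N_2))$ are all positive. Positive maps intertwine the modular conjugations. Adjoints of completely positive maps are completely positive, since the cones are self-dual.

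A pair of maps $w:L^2(R)\to L^2(P)$ and $w':L^2(R)\to L^2(Q)$ is \emph{admissible} if both are completely positive, $w$ is $C'$-linear and $w'$ is $C$-linear. Through \eqref{eq: Unitor}, such a pair gives a map
\[
w\boxtimes w':L^2(R)=H_0\cong H_0\boxtimes_CH_0\to L^2(P)\boxtimes_CL^2(Q).
\]
These notions depend only on $D$, $E$ and the fixed parametrization of the segment over which they are fused.

\begin{proposition}\label{prop: Canonical}
Among the unitaries $L^2(P)\boxtimes_CL^2(Q)\to L^2(M)$ which intertwine the left and right actions of $D(1)$ and $E(1)$, the map $\Theta$ is the only one such that $\Theta\circ(w\boxtimes w')$ is positive for every admissible pair.
\end{proposition}
\begin{proof}
Identify all the Hilbert spaces with $H_0$ as in the proof of Theorem \ref{thm: Fusion}. Then $\Theta=1$, and an admissible pair satisfies $w\in C$, $w'\in C'$ and $w\boxtimes w'=ww'$. For a $\psi$-cyclic algebra $N$, the standard cone $\Pcal_N$ is the closure of $\Delta_N^{1/4}\Lambda(\n\cap N_+)$ \cite[Sec.~IX.1]{Tak03}.

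We first construct one admissible pair. For $\psi$-cyclic $N_1\subset N_2$, the contraction $k_{N_1\subset N_2}=G_{N_1\subset N_2}(\frac14)$ satisfies
\begin{equation}\label{eq: Quarter}
k_{N_1\subset N_2}\,\Delta_{N_1}^{1/4}\Lambda(x)=\Delta_{N_2}^{1/4}\Lambda(x)\qquad\text{for }x\in\n\cap\n^*\cap N_1.
\end{equation}
The same formula for $\psi\otimes\mathrm{Tr}$ shows that it is completely positive. Put $w_0=k_{P\subset R}^*$ and $w_0'=k_{Q\subset R}^*$. By Proposition \ref{prop: Locality} and analytic continuation, $w_0\in C$ and $w'_0\in C'$, so this pair is admissible. By Theorem \ref{thm: Commutation}(3),
\[
w_0w_0'=k_{M\subset Q}^*k_{Q\subset R}^*=k_{M\subset R}^*,
\]
which maps $\Pcal_R$ into $\Pcal_M$. If $z$ is a non-zero central projection of $M$, then \eqref{eq: Quarter}, applied to a non-zero $x\in\n\cap zM_+$, shows that $k_{M\subset R}\,z\neq0$. Thus
\begin{equation}\label{eq: Support}
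zw_0w_0'\neq0\qquad\text{for every non-zero central projection $z$ of $M$.}
\end{equation}

Let $(w,w')$ be any admissible pair and $\xi,\eta\in\Pcal_R$. Put $\zeta=ww'\xi$ and $\zeta_0=w_0w_0'\eta$. We claim that
\begin{equation}\label{eq: RP}
\langle xJ_MxJ_M\zeta_0\,|\,\zeta\rangle\geq0\qquad\text{for all }x\in M.
\end{equation}
By Kaplansky's density theorem, we may assume that $x=\sum_{i=1}^np_iq_i$ with $p_i\in D(1)$ and $q_i\in E(1)$. Theorem \ref{thm: Commutation}(2) gives
\[
xJ_MxJ_M=\sum_{i,j}(p_iJ_Pp_jJ_P)(q_iJ_Qq_jJ_Q),
\]
where the first factors lie in $C$ and the second in $C'$. So the left-hand side of \eqref{eq: RP} equals
\[
\sum_{i,j}\big\langle w'^*q_iJ_Qq_jJ_Qw_0'\eta\,\big|\,w_0^*p_i^*J_Pp_j^*J_Pw\xi\big\rangle.
\]
By complete positivity, this is the inner product of two matrices in the standard cone of $L^2(M_n(R))$, and the claim follows.

We deduce that $\zeta\in\Pcal_M$. From $uJw=wJ$, $vJw'=w'J$ and $J_M=uvJ$, we get $J_M\zeta=\zeta$. Write $\zeta=\zeta_+-\zeta_-$, where $\zeta_\pm\in\Pcal_M$ have orthogonal supports. Let $e\in M$ be the support of $\zeta_-$ and $z$ its central support. For $x\in eM$, the vector $xJ_MxJ_M\zeta_0$ lies in $\Pcal_M$ and has support under $e$. By \eqref{eq: RP} it is orthogonal to $\zeta_-$, so it vanishes. By polarization, $xJ_MyJ_M\zeta_0=0$ for all $x,y\in eM$, and hence $z\zeta_0=0$. As $\eta$ was arbitrary, \eqref{eq: Support} gives $z=0$. Thus $\Theta\circ(w\boxtimes w')$ is positive.

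Any other unitary intertwiner has the form $c\,\Theta$ for a central unitary $c\in M$. If it has the positivity property, then $c\zeta_0$ and $\zeta_0$ are vectors of $\Pcal_M$ which define the same functional on $M$, so they are equal. Hence $(c-1)w_0w_0'=0$, and $c=1$ by \eqref{eq: Support}.
\end{proof}

\end{document}
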